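# Ensemble equivalence for arbitrary degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the uniform distribution on simple graphs with a given degree sequence (the microcanonical ensemble) with the maximum-entropy distribution that has these degrees on average (the canonical ensemble). We show that, for *every* graphic sequence on $n$ vertices, their relative entropy equals $\frac12\sum_i\log(1+\sigma_i^2)$ up to an error of at most $6n$, where $\sigma_i^2$ is the canonical variance of the $i$-th degree. This determines the number of graphs with any degree sequence up to a factor $\mathrm e^{O(n)}$, and establishes the determinant formula predicted by Squartini and Garlaschelli for degree constraints. We also obtain a necessary and sufficient condition for ensemble equivalence. The main step is to show that the number of graphs is within a factor $\mathrm e^{O(n)}$ of the square root of the number of loopless digraphs with the same degrees.

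## 1 Introduction

We pose the problem in Section 1.1, review what is known in Section 1.2, and give the plan of the paper in Section 1.3.

### 1.1 Background and motivation

A network whose degrees have been measured can be modelled in two ways:

1. In the *microcanonical ensemble* the degrees are a *hard* constraint, and all graphs that realise them are equally likely.
2. In the *canonical ensemble* the degrees are a *soft* constraint, imposed only in expectation, and the edges are independent.

The second model is much easier to work with. The relative entropy $S_n$ of the two is the price of using it in place of the first: a microcanonical probability is at most $\mathrm e^{S_n}$ times the canonical one.

Den Hollander, Mandjes, Roccaverde and Starreveld [11] studied $S_n$ for dense graphs with finitely many prescribed subgraph counts. Their idea is to express $S_n$ as the gap between two entropy maximisation problems over graphons, one for each ensemble, and to trace the size of the gap to *frustration*. They do not treat degree constraints, whose effect is invisible on their scale $n^2$.

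We study $S_n$ for degree constraints. We work with weighted graphs on $n$ vertices, and what has to be controlled is a parity obstruction, for which we borrow their word frustration. We answer three questions with no hypothesis on the degree sequence:

- **(I)** How large is $S_n$?
- **(II)** Is $S_n$ governed by the covariance matrix of the degrees, as predicted in [17]?
- **(III)** For which degree sequences are the two ensembles equivalent?

### 1.2 Relevant literature

Squartini, de Mol, den Hollander and Garlaschelli [16] showed that equivalence is broken in the sparse regime, where the maximal degree is $o(\sqrt n)$. Squartini and Garlaschelli [17] then predicted, by a saddle-point argument, that $S_n\sim\frac12\log\det(2\pi Q)$, apart from a correction due to small eigenvalues. Here $Q$ is the canonical covariance matrix of the constraints. Garlaschelli, den Hollander and Roccaverde [9] confirmed this for dense sequences whose edge probabilities stay away from $0$ and $1$.

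These results rest on asymptotic enumeration formulas; see McKay and Wormald [14], Barvinok and Hartigan [4], and Liebenau and Wormald [13]. Such formulas are far more precise than ours where they apply, but they restrict the size or the spread of the degrees. The graph limit theorem of Chatterjee, Diaconis and Sly [7] similarly excludes the boundary of the set of degree sequences.

For *bipartite* graphs, bounds valid for all degree sequences are due to Barvinok [3] and Gurvits [10]. The theory of real stable polynomials, which underlies [10], also gives the lower bounds of Anari and Oveis Gharan [1] and Straszak and Vishnoi [18]. It does not apply to graphs, because $\prod_{i<j}(1+y_iy_j)$ is not real stable.

The closest earlier work is that of Mehrdad [15], who proposed to get round this by comparing graphs with loopless digraphs. He proved his conjectured comparison for every degree sequence up to a factor $\log n$ in the exponent. He deduced convergence to the canonical ensemble in cut norm for strictly graphical sequences whose degree sum $M$ satisfies $M/(n\log n\,\log(2+M/n))\to\infty$. We obtain a comparison with an exponent that is linear in $n$, and convergence as soon as $M/n\to\infty$.

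### 1.3 Outline

Section 2 fixes notation and quotes the results we need. Section 3 writes $S_n$ as a variational gap and bounds the number of digraphs. Section 4 states the results. Section 5 compares graphs with digraphs, and Section 6 completes the proofs. Appendix A contains two elementary estimates.

## 2 Key notions

Section 2.1 introduces the ensembles, Section 2.2 explains how frustration arises, and Section 2.3 collects two tools from the literature.

### 2.1 The two ensembles and their relative entropy

For an integer vector $c$, let $\Omega(c)$ be the number of simple graphs on $[n]=\{1,\dots,n\}$ with degree sequence $c$. Throughout, $d$ is *graphic*, i.e., $\Omega(d)\ge1$, and the vertices are labelled so that $d_1\ge\dots\ge d_n$. The microcanonical ensemble $\mathrm P_{\rm mic}$ is uniform on these $\Omega(d)$ graphs.

Let $\mathcal X$ be the set of symmetric matrices $x\in[0,1]^{n\times n}$ with zero diagonal and row sums $d_1,\dots,d_n$. Put
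$$
\mathrm{Ent}(x)=\sum_{i<j}h(x_{ij}),\qquad h(u)=-u\log u-(1-u)\log(1-u).
$$
By strict concavity, $\mathrm{Ent}$ has a unique maximiser $p$ on $\mathcal X$. The canonical ensemble $\mathrm P_{\rm can}$ contains each edge $ij$ independently with probability $p_{ij}$. By subadditivity of entropy, it is the law of maximal entropy with expected degrees $d$. We allow $p_{ij}\in\{0,1\}$.

The relative entropy is
$$
S_n=\sum_G \mathrm P_{\rm mic}(G)\log\frac{\mathrm P_{\rm mic}(G)}{\mathrm P_{\rm can}(G)} .
$$

**Definition 2.1** ([16]). Along degree sequences with $n\to\infty$, the two ensembles are *equivalent* if $S_n/n\to0$.

For $x\in\mathcal X$, let $D_i$ be the degree of $i$ when the edges are independent with probabilities $x_{ij}$. Writing $H$ for Shannon entropy, define
$$
\sigma_i^2(x)=\sum_j x_{ij}(1-x_{ij}),\qquad L(x)=\frac12\sum_i\log\big(1+\sigma_i^2(x)\big),\qquad \mathcal H(x)=\sum_iH(D_i).
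$$
When $x=p$ we drop the argument. With $v_{ij}=p_{ij}(1-p_{ij})$, the canonical covariance matrix $Q$ of the degrees has entries $Q_{ii}=\sigma_i^2$ and $Q_{ij}=v_{ij}$ for $i\ne j$.

### 2.2 Digraphs and frustration

Let $\mathcal D$ be the set of loopless digraphs on $[n]$ in which every vertex $i$ has in-degree and out-degree $d_i$. Opposite arcs are allowed and parallel arcs are not. Put $\vec\Omega(d)=|\mathcal D|$.

Given such a digraph, let $F$ be the graph of pairs joined in both directions, and $E$ the graph of pairs joined in one direction only. Then $F$ and $E$ are edge-disjoint and, for integers $r_v\ge0$,
$$
\deg_E(v)=2r_v,\qquad \deg_F(v)+r_v=d_v .
$$
We call any pair $(F,E)$ with these properties *admissible*. A vertex is *active* if $r_v>0$. By a *component* of $E$ we mean a connected component on the active vertices.

A red–blue colouring of the edges of $E$ has *defect* $\chi\in\mathbb Z^n$ if every vertex $v$ has red degree $r_v+\chi_v$. In that case $F\cup\text{red}$ and $F\cup\text{blue}$ have degree sequences $d+\chi$ and $d-\chi$. These two graphs determine $F$, $E$ and the colouring.

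Let $\mathrm{eo}(E)$ count the Eulerian orientations of $E$, and $\mathrm{bc}(E)$ the colourings with zero defect. Summing over admissible pairs gives
$$
\vec\Omega(d)=\sum_{(F,E)}\mathrm{eo}(E),\qquad \Omega(d)^2=\sum_{(F,E)}\mathrm{bc}(E). \tag{2.1}
$$

A component with an odd number of edges has Eulerian orientations but no colouring with zero defect. We call it *frustrated*. Since $2|F|+|E|=\sum_id_i$ is even, the number of frustrated components is even.

### 2.3 Stable polynomials and Euler tours

A real polynomial is *real stable* if it does not vanish when all its variables lie in the open upper half-plane. The elementary symmetric polynomials $s_k$ are real stable, and so are products of real stable polynomials.

For a multi-affine polynomial $f(y)=\sum_Af_A\prod_{a\in A}y_a$ in $m$ variables, and $x\in[0,1]^m$, put
$$
\mathrm{cap}_x(f)=\inf_{y\in(0,\infty)^m}\frac{f(y)}{\prod_ay_a^{x_a}}.
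$$

**Proposition 2.2** (Anari and Oveis Gharan [1]). *Let $f,g$ be multi-affine real stable polynomials with non-negative coefficients in the same $m$ variables. Then, for all $x\in[0,1]^m$,*
$$
\sum_Af_Ag_A\ge \mathrm e^{-\sum_ah(x_a)}\,\mathrm{cap}_x(f)\,\mathrm{cap}_x(g).
$$

**Proposition 2.3** (BEST and matrix-tree theorems; see [19, Section 5.6]). *Let $E$ be a connected graph with degrees $2r_v$, and let $u$ be one of its vertices. Let $O$ be an Eulerian orientation of $E$, with adjacency matrix $A_O$. Let $\Lambda_O$ be $\mathrm{diag}(r_v)-A_O$ with row and column $u$ deleted. Then the number of Euler tours of $O$ that start at $u$ is*
$$
r_u\,\det\Lambda_O\,\prod_v(r_v-1)!.
$$
*The matrix $\Lambda_O+\Lambda_O^{\mathsf T}$ is the reduced Laplacian of $E$. It is positive definite, and its determinant is the number $\tau(E)$ of spanning trees.*

## 3 Variational characterisation of the relative entropy

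In Section 3.1 we identify $S_n$ with the gap between the soft and the hard problem. In Section 3.2 we bound the hard problem for digraphs, where there is no frustration.

### 3.1 The soft problem

The following fact is standard. We prove it because we need it on the boundary as well.

**Lemma 3.1.** *For every $x\in\mathcal X$, with the convention $0\log0=0$,*
$$
\sum_{i<j}\big[x_{ij}\log p_{ij}+(1-x_{ij})\log(1-p_{ij})\big]=-\mathrm{Ent}(p).
$$

*Proof.* We have $x_{ij}=p_{ij}$ whenever $p_{ij}\in\{0,1\}$. Otherwise the right derivative of $t\mapsto\mathrm{Ent}(p+t(x-p))$ at $0$ would be $+\infty$. Hence $p+t(x-p)\in\mathcal X$ for all small $|t|$, and the derivative at $0$ vanishes. This says that
$$
\sum_{i<j:\ 0<p_{ij}<1}(x_{ij}-p_{ij})\log\frac{p_{ij}}{1-p_{ij}}=0,
$$
which is the claim. ∎

Every graph with degree sequence $d$ therefore has canonical probability $\mathrm e^{-\mathrm{Ent}(p)}$. Consequently
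$$
S_n=\max_{x\in\mathcal X}\mathrm{Ent}(x)-\log\Omega(d)=-\log\mathrm P_{\rm can}(D_i=d_i\text{ for all }i), \tag{3.1}
$$
and, for every event $\mathcal A$,
$$
\mathrm P_{\rm mic}(\mathcal A)\le \mathrm e^{S_n}\,\mathrm P_{\rm can}(\mathcal A). \tag{3.2}
$$

### 3.2 The hard problem for digraphs

The next proposition is the Bethe lower bound of [18], combined with an estimate at each vertex.

**Proposition 3.2.** *For every $x\in\mathcal X$,*
$$
\log\vec\Omega(d)\ge2\,\mathrm{Ent}(x)-2\,\mathcal H(x).
$$

*Proof.* Fix $i$. Let $X=(X_j)_{j\ne i}$ be independent Bernoulli variables with means $x_{ij}$, and put $Z=\sum_jX_j$. Then $Z$ has the law of $D_i$, and $\mathbb EZ=d_i$.

For $y\in(0,\infty)^{n-1}$, the sequence $k\mapsto\log s_k(y)$ is concave by Newton's inequalities. Apply Jensen's inequality, and then the Gibbs variational principle to the law of $X$ given $Z$:
$$
\log s_{d_i}(y)\ge\mathbb E\log s_Z(y)\ge H(X\mid Z)+\sum_jx_{ij}\log y_j .
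$$
Since $H(X\mid Z)=H(X)-H(Z)$, we obtain
$$
\log\mathrm{cap}_{(x_{ij})_j}(s_{d_i})\ge\sum_jh(x_{ij})-H(D_i). \tag{3.3}
$$

Now take one variable $y_{ij}$ for each ordered pair $i\ne j$, and set
$$
f=\prod_is_{d_i}\big((y_{ij})_{j\ne i}\big),\qquad g=\prod_js_{d_j}\big((y_{ij})_{i\ne j}\big).
$$
Both polynomials are multi-affine and real stable, and $\sum_Af_Ag_A=\vec\Omega(d)$. By (3.3), each has log-capacity at least $2\,\mathrm{Ent}(x)-\mathcal H(x)$. Proposition 2.2 gives the claim, because $\sum_{i\ne j}h(x_{ij})=2\,\mathrm{Ent}(x)$. ∎

## 4 Main theorem

The three parts of the following theorem answer the three questions in Section 1.1.

**Theorem 4.1.**

**(I)** *For every $n$ and every graphic sequence $d$,*
$$
\max\{L-n,\tfrac12L\}\le S_n\le L+6n .
$$
*Moreover, with an error of at most $6n$ in absolute value,*
$$
S_n=\max_{x\in\mathcal X}\mathrm{Ent}(x)-\max_{x\in\mathcal X}\big[\mathrm{Ent}(x)-L(x)\big]+O(n). \tag{4.1}
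$$

**(II)** *For every $n$ and every graphic sequence $d$,*
$$
\big|S_n-\tfrac12\log\det(I+2\pi Q)\big|\le7n .
$$
*Suppose that $n\to\infty$ and that, for each fixed $R$, the number of eigenvalues of $Q$ in $[0,R]$ is $o(S_n)$. Then*
$$
S_n\sim\frac12\sum_{\lambda\ge1}\log(2\pi\lambda),
$$
*where $\lambda$ runs over the eigenvalues of $Q$, counted with multiplicity.*

**(III)** *The two ensembles are equivalent if and only if*
$$
\frac1n\sum_{i=1}^n\log(1+\sigma_i^2)\to0 .
$$

The upper bounds on $S_n$ come from the following comparison.

**Theorem 4.2.** *For every $n$ and every graphic sequence $d$,*
$$
\Omega(d)^2\le\vec\Omega(d)\le3133^{\,n}\,\Omega(d)^2 .
$$
*More precisely, let $K=1152\,\mathrm e$. For every $U\subseteq[n]$, at most $K^{|U|}\Omega(d)^2$ digraphs in $\mathcal D$ have $U$ as their set of active vertices.*

Through (3.2), Theorem 4.1 also describes typical graphs.

**Corollary 4.3.** *Let $M=\sum_id_i\ge n$. With $\mathrm P_{\rm mic}$-probability at least $1-\mathrm e^{-n}$,*
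$$
\max_{A,B\subseteq[n]}\Big|\sum_{i\in A,\,j\in B}\big(1_{\{ij\in G\}}-p_{ij}\big)\Big|\le20\sqrt{Mn\log(2+M/n)} .
$$
*In particular, the left-hand side is $o(M)$ whenever $M/n\to\infty$.*

Some comments are in order.

- By (3.1), part (I) is the counting formula
$$
\Omega(d)=\mathrm e^{\mathrm{Ent}(p)+O(n)}\prod_i(1+\sigma_i^2)^{-1/2},
$$
in which $p$ solves a concave maximisation problem. Equation (4.1) is the analogue for degree constraints of the variational formula in [11].
- If all $p_{ij}\le1-c$, then $cd_i\le\sigma_i^2\le d_i$, and so $S_n=\frac12\sum_i\log(1+d_i)+O_c(n)$. In general the variances cannot be replaced by the degrees. A threshold sequence has $S_n=L=0$, although its degrees may be of order $n$.
- Part (II) is the prediction of [17], under the kind of condition on small eigenvalues that is considered in [9]. Such eigenvalues have to be set aside, because $Q$ can be singular.
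- The error in part (I) cannot be reduced to $o(n)$. If $n$ is even and all $d_i=1$, then $S_n\sim n$ while $L\sim\frac n2\log2$.
- The condition $M/n\to\infty$ in Corollary 4.3 cannot be dropped. A $k$-regular graph has an independent set $A$ of size at least $n/(k+1)$. For fixed $k$, the choice $B=A$ gives a discrepancy of order $M$.

We do not identify the term of order $n$ in $S_n$, and we do not treat the prediction of [17] for other constraints. Two questions remain:

- Is $S_n=\frac12\sum_i\log(2\pi\sigma_i^2)+o(n)$ whenever $\min_i\sigma_i\to\infty$?
- Is $\vec\Omega(d)/\Omega(d)^2$ bounded by a polynomial in $n$?

## 5 Removing the frustration

This section proves Theorem 4.2. Section 5.1 colours each component of $E$, leaving one defect in every frustrated component. Section 5.2 gives two ways of removing defects, and Section 5.3 combines them.

There may be of order $n$ defects, so we cannot afford to lose a power of $n$ for each. We choose their signs so that all but two can be removed with no loss. Below, $\mathbf 1_u$ is the $u$-th unit vector.

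### 5.1 Colouring a component

**Lemma 5.1.** *Let $E$ be a connected graph with $k$ vertices and degrees $2r_v>0$, and let $u$ be one of its vertices. Put $\chi=0$ if $|E|$ is even, and let $\chi$ be either of $\pm\mathbf 1_u$ if $|E|$ is odd. Then $E$ has at least $(4\mathrm e)^{-k}\,\mathrm{eo}(E)$ colourings with defect $\chi$.*

*Proof.* By swapping the colours, we may take $\chi=\mathbf 1_u$ in the odd case. Colour the edges of an Euler tour from $u$ alternately, starting with red. The resulting colouring has defect $\chi$.

A tour that produces a given colouring is determined by its first edge, its last edge, and a pairing of the remaining red and blue edges at each vertex. There are $r_v!$ choices at each $v\ne u$, and at most $(r_u+1)\,r_u!$ choices at $u$. By Proposition 2.3, the number of colourings is therefore at least
$$
\sum_O\frac{\det\Lambda_O}{(r_u+1)\prod_{v\ne u}r_v}, \tag{5.1}
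$$
where $O$ runs over the Eulerian orientations.

We bound the determinant by the Ostrowski–Taussky argument (compare [2]). Write $\Lambda_O=B^{1/2}(I+J)B^{1/2}$, where $B=\frac12(\Lambda_O+\Lambda_O^{\mathsf T})$ and $J$ is skew-symmetric. Since $\det(I+J)\ge1$,
$$
\det\Lambda_O\ge\det B=2^{-(k-1)}\tau(E).
$$

Next we prove a weak form of Kostochka's bound on spanning trees [12]. Order the vertices, and let $w_v^+$ be the number of later neighbours of $v$. Let each vertex choose either nothing or one edge to a later vertex. This produces $\prod_v(1+w_v^+)$ distinct forests. Each lies in a spanning tree, and a spanning tree contains $2^{k-1}$ forests. With the ordering given by Lemma A.1,
$$
\tau(E)\ge2^{-(k-1)}(2\mathrm e)^{-k}\prod_v(1+2r_v).
$$
Hence every term in (5.1) is at least $4^{-(k-1)}(2\mathrm e)^{-k}\,2^{k-1}\ge(4\mathrm e)^{-k}$. ∎

### 5.2 Moving a defect

The first lemma is the well-known fact that making two degrees more unequal cannot increase the number of graphs.

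**Lemma 5.2.** *If $a\ne b$ and $c_a\ge c_b$, then $\Omega(c+\mathbf 1_a-\mathbf 1_b)\le\Omega(c)$.*

*Proof.* Fix the edges that avoid $a$ and $b$, the status of the pair $ab$, the common neighbours of $a$ and $b$, and the set $N$ of other vertices adjacent to exactly one of them. This fixes all other degrees, as well as the sum of the degrees of $a$ and $b$.

Among these graphs, $\binom{|N|}{(|N|+g)/2}$ have $\deg(a)-\deg(b)=g$. This number does not increase when $g\ge0$ is replaced by $g+2$. ∎

In the opposite direction a long alternating trail may be needed. The point of the second lemma is that a shortest such trail is almost determined by its vertex set.

**Lemma 5.3.** *Let $u\ne v$ be vertices in $U\subseteq[n]$, and put $c'=c+\mathbf 1_u-\mathbf 1_v$. Let $\mathcal A$ be the set of graphs with degree sequence $c$ that can be turned into a graph with degree sequence $c'$ by changing only pairs inside $U$. Then*
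$$
|\mathcal A|\le144^{|U|}\,\Omega(c').
$$

*Proof.* Let $G\in\mathcal A$, and consider such a change. Added pairs outnumber deleted pairs by one at $u$, deleted pairs outnumber added pairs by one at $v$, and the two numbers agree elsewhere. Starting from $u$, we can therefore follow unused added and deleted pairs alternately until we reach $v$ along a deleted pair. This gives a sequence in $U$,
$$
u=x_0,\ y_1,\ x_1,\ \dots,\ y_m,\ x_m=v,
$$
in which each $x_{i-1}y_i$ is a non-edge of $G$, each $y_ix_i$ is an edge of $G$, and these $2m$ pairs are distinct.

Choose a shortest sequence with these properties, and call its $2m$ pairs the *trail*. Reversing the status of every pair on the trail gives a graph $G'$ with degree sequence $c'$. We bound the number of $G$ that lead to the same $G'$.

By minimality the $x_i$ are distinct and the $y_j$ are distinct, since otherwise a closed segment could be cut out. Thus every vertex lies in at most four pairs of the trail.

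Suppose that $x_i\ne y_j$ and that $x_iy_j$ is not on the trail.

- If $j>i$, then $j\ge i+2$. The pair is an edge of $G$, since otherwise we could jump from $x_i$ to $y_j$.
- If $j\le i$, then $i\ge j+1$. The pair is a non-edge of $G$, since otherwise we could jump from $y_j$ to $x_i$.

Such pairs have the same status in $G'$ as in $G$.

Put $X=\{x_0,\dots,x_m\}$ and $Y=\{y_1,\dots,y_m\}$. For each vertex the rule above has at most five exceptions. Hence, in $G'$, the number of neighbours of $x_i$ in $Y$ is within $5$ of $m-i$, and the number of neighbours of $y_j$ in $X$ is within $5$ of $j$.

So, given $G'$, $X$ and $Y$, each element of $X$ and each element of $Y$ has at most $11$ possible indices. The indices determine the trail, and hence $G$. The number of $G$ that lead to $G'$ is therefore at most
$$
\sum_{X,Y\subseteq U}11^{|X|+|Y|}=144^{|U|}. \qquad ∎
$$

### 5.3 Proof of Theorem 4.2

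**Lower bound.** By (2.1), it suffices to show that $\mathrm{bc}(E)\le\mathrm{eo}(E)$. This is known (see Borbényi and Csikvári [6]), and the proof is short. A pairing of the edges at every vertex splits $E$ into closed trails, say $q$ of them. It is compatible with $2^q$ Eulerian orientations and with at most $2^q$ alternating colourings. On the other hand, each Eulerian orientation, and each colouring with zero defect, is compatible with exactly $\prod_vr_v!$ pairings.

**Upper bound.** Fix $U$, and consider the admissible pairs $(F,E)$ with active set $U$.

*Step 1: placing the defects.* Take the vertex with the smallest label in each frustrated component, and list these vertices as $u_1<u_2<\dots<u_{2\ell}$. Put
$$
\chi=\mathbf 1_{u_1}-\mathbf 1_{u_2}+\dots+\mathbf 1_{u_{2\ell-1}}-\mathbf 1_{u_{2\ell}} .
$$
By Lemma 5.1, applied to each component, $E$ has at least $(4\mathrm e)^{-|U|}\mathrm{eo}(E)$ colourings with defect $\chi$. The vector $\chi$ is determined by its support, so it takes at most $2^{|U|}$ values.

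It remains to show that, for fixed $\chi$, at most $144^{|U|}\Omega(d)^2$ pairs
$$
(G_1,G_2)=(F\cup\text{red},\,F\cup\text{blue})
$$
arise in this way. This is clear when $\ell=0$, so let $\ell\ge1$.

*Step 2: the red graph.* The graph $G_1$ has degree sequence $d+\chi$. Recall that $d$ is non-increasing. Lemma 5.2, applied to the disjoint pairs $(u_1,u_2),(u_3,u_4),\dots$ in turn, gives $\Omega(d+\chi)\le\Omega(d)$.

*Step 3: the blue graph.* The graph $G_2$ has degree sequence $d-\chi$. It has one edge too few at $u=u_1$ and one too many at $v=u_{2\ell}$. These vertices lie in different components of $E$, so $uv\notin E$. Both defects can be removed by a change inside $U$, as in the classical argument of Fulkerson, Hoffman and McAndrew [8]:

- If $uv\notin F$, swap the colours in the component of $v$. Then $u$ and $v$ both lack one edge, and we add $uv$.
- If $uv\in F$, swap the colours in the component of $u$. Then $u$ and $v$ both have one edge too many, and we delete $uv$.

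The new degree sequence is $d+\chi'$, where
$$
\chi'=(\mathbf 1_{u_2}-\mathbf 1_{u_3})+\dots+(\mathbf 1_{u_{2\ell-2}}-\mathbf 1_{u_{2\ell-1}}).
$$
By Lemma 5.3, there are at most $144^{|U|}\Omega(d+\chi')$ possibilities for $G_2$. By Lemma 5.2, now applied to $(u_2,u_3),(u_4,u_5),\dots$, we have $\Omega(d+\chi')\le\Omega(d)$.

*Step 4: conclusion.* The pair $(G_1,G_2)$ determines $F$, $E$ and the colouring. Hence
$$
(4\mathrm e)^{-|U|}\sum_{(F,E)\text{ with active set }U}\mathrm{eo}(E)\le2^{|U|}\,144^{|U|}\,\Omega(d)^2 .
$$
This is the claimed bound with $K=1152\,\mathrm e$. Summing over $U$ gives $\vec\Omega(d)\le(K+1)^n\Omega(d)^2$, and $K+1<3133$. ∎

## 6 Proof of Theorem 4.1

Sections 6.1–6.3 treat the three parts in turn, and Section 6.4 proves Corollary 4.3. For an ordering of $[n]$, write
$$
v_i^+=\sum_{j\text{ later than }i}v_{ij}.
$$

### 6.1 Proof of (I)

**Lower bound.** Fix an ordering. Under $\mathrm P_{\rm can}$, reveal for each vertex in turn its edges to later vertices. When vertex $i$ is reached, the event $D_i=d_i$ prescribes the value of a fresh sum of independent Bernoulli variables with variance $v_i^+$. By (3.1) and Lemma A.2(a),
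$$
S_n\ge\frac12\sum_i\log(1+v_i^+). \tag{6.1}
$$
Lemma A.1 now gives $S_n\ge L-\frac n2\log(2\mathrm e)\ge L-n$.

Next, average (6.1) over an ordering and its reverse. Since $(1+a)(1+b)\ge1+a+b$ for $a,b\ge0$, this gives $S_n\ge\frac12L$.

**Upper bound.** Let $x\in\mathcal X$. Lemma A.2(b) gives $\mathcal H(x)\le L(x)+1.76\,n$. By Theorem 4.2 and Proposition 3.2,
$$
\log\Omega(d)\ge\mathrm{Ent}(x)-\mathcal H(x)-\tfrac n2\log3133\ge\mathrm{Ent}(x)-L(x)-6n. \tag{6.2}
$$
Taking $x=p$ yields $S_n\le L+6n$.

Finally, the lower bound on $S_n$ reads $\log\Omega(d)\le\mathrm{Ent}(p)-L(p)+n$. Together with (6.2) and (3.1), this proves (4.1). ∎

### 6.2 Proof of (II)

We have $I+Q=AA^{\mathsf T}$, where $A$ has a column $\mathbf 1_i$ for each $i$ and a column $\sqrt{v_{ij}}\,(\mathbf 1_i+\mathbf 1_j)$ for each pair $i<j$.

Fix an ordering. For each $i$, choose either the column $\mathbf 1_i$ or the column of a pair that joins $i$ to a later vertex. Different choices give different sets of $n$ columns, and each such set forms a triangular matrix. The Cauchy–Binet formula therefore gives $\det(I+Q)\ge\prod_i(1+v_i^+)$.

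Using Lemma A.1 on the left and Hadamard's inequality on the right, we get
$$
L-\tfrac n2\log(2\mathrm e)\le\tfrac12\log\det(I+Q)\le\tfrac12\log\det(I+2\pi Q)\le L+\tfrac n2\log(2\pi).
$$
Combined with part (I), this proves the first claim.

Let $N_R$ be the number of eigenvalues of $Q$ in $[0,R]$. By Hadamard's inequality and part (I),
$$
(n-N_R)\log(1+R)\le\log\det(I+Q)\le2L\le4S_n .
$$
If $N_R=o(S_n)$ for every $R$, then $n=o(S_n)$. The second claim follows, because $\log\det(I+2\pi Q)$ and $\sum_{\lambda\ge1}\log(2\pi\lambda)$ differ by $O(n)$. ∎

### 6.3 Proof of (III)

If $S_n=o(n)$, then $L\le2S_n=o(n)$. Conversely, suppose that $L=o(n)$. Call a vertex *light* if $\sigma_i^2\le1$ and *heavy* otherwise. Since $2/\log2<3$,
$$
\#\{\text{heavy vertices}\}\le3L,\qquad\sum_{i\text{ light}}\sigma_i^2\le3L. \tag{6.3}
$$

**The degrees have little entropy.** Given $\varepsilon>0$, choose $a$ so large that $\log\sum_{m\in\mathbb Z}\mathrm e^{-am^2}\le\varepsilon$. Apply the first bound in Lemma A.2(b) to the light vertices and the second to the heavy ones. By (6.3),
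$$
\mathcal H\le\varepsilon n+3aL+L+6L .
$$
Hence $\mathcal H=o(n)$.

**Most digraphs have few active vertices.** Consider the random digraph that contains each arc $(i,j)$ independently with probability $p_{ij}$. If a member of $\mathcal D$ has adjacency matrix $A$, then $\frac12(A+A^{\mathsf T})\in\mathcal X$. So, by Lemma 3.1, every member of $\mathcal D$ has probability $\mathrm e^{-2\mathrm{Ent}(p)}$.

Let $Y$ be the number of pairs that contain a light vertex and are joined in exactly one direction. This is a sum of independent Bernoulli variables, and $\mathbb EY\le6L$ by (6.3). With $y=11L+2\mathcal H+1$,
$$
\mathbb P(Y\ge y)\le\mathrm e^{-y}\,\mathbb E\,\mathrm e^{Y}\le\mathrm e^{-y+6(\mathrm e-1)L}\le\mathrm e^{-2\mathcal H-1}.
$$
The number of members of $\mathcal D$ with $Y\ge y$ is therefore at most $\mathrm e^{2\mathrm{Ent}(p)-2\mathcal H-1}$. By Proposition 3.2, this is at most $\vec\Omega(d)/\mathrm e$. All other members have at most $k=3L+2y=o(n)$ active vertices.

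**Conclusion.** The refined bound in Theorem 4.2 gives
$$
\tfrac12\vec\Omega(d)\le\Omega(d)^2\sum_{j\le k}\binom njK^j=\mathrm e^{o(n)}\,\Omega(d)^2 .
$$
By Proposition 3.2 and (3.1), it follows that $S_n\le\mathcal H+o(n)=o(n)$. ∎

### 6.4 Proof of Corollary 4.3

Put $\ell=\log(2+M/n)>1$. Since $\sigma_i^2\le d_i$, part (I) and Jensen's inequality give $S_n\le\frac12n\ell+6n$.

Fix $A$ and $B$. Under $\mathrm P_{\rm can}$, the sum in the corollary consists of independent centred terms bounded by $2$, with total variance at most $2M$. Let $t=20\sqrt{Mn\ell}$. Since $M\ge n$, we have $t\le21M$. By Bernstein's inequality, the sum exceeds $t$ in absolute value with probability at most
$$
2\exp\Big(-\frac{t^2}{4M+4t/3}\Big)\le2\,\mathrm e^{-12n\ell}.
$$
A union bound over $A$ and $B$, followed by (3.2), bounds the microcanonical probability of failure by
$$
2\cdot4^n\,\mathrm e^{S_n-12n\ell}\le\mathrm e^{-n}. \qquad ∎
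$$

## A Appendix

The first estimate uses a random ordering, a device familiar from Radhakrishnan's entropy proof of Bregman's theorem [5].

**Lemma A.1.** *Let $(w_{ij})$ be a symmetric $k\times k$ matrix with entries in $[0,1]$, zero diagonal and row sums $w_i$. There is an ordering of the indices for which the numbers $w_i^+=\sum_{j\text{ later than }i}w_{ij}$ satisfy*
$$
\sum_i\log(1+w_i^+)\ge\sum_i\log(1+w_i)-k\log(2\mathrm e).
$$

*Proof.* Order the indices by independent uniform marks in $[0,1]$, and condition on the mark of $i$ being $1-t$. Each $j\ne i$ is then later than $i$ with probability $t$, independently. For $s,w\in[0,1]$ we have $s^w\le1-w(1-s)$. Hence
$$
\mathbb E\frac1{1+w_i^+}=\int_0^1\mathbb E\,s^{w_i^+}\,ds\le\int_0^1\mathrm e^{-tw_i(1-s)}\,ds\le\min\Big\{1,\frac1{tw_i}\Big\}\le\frac2{t(1+w_i)} .
$$
By Jensen's inequality, $\mathbb E\log(1+w_i^+)\ge\log(1+w_i)+\log(t/2)$. Integrating over $t$ and summing over $i$ shows that the bound holds on average, and hence for some ordering. ∎

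**Lemma A.2.** *Let $Z$ be a sum of independent Bernoulli variables, with variance $s$.*

*(a) For every integer $m$, $\mathbb P(Z=m)\le(1+s)^{-1/2}$.*

*(b) If $\mathbb EZ$ is an integer, then for every $a>0$,*
$$
H(Z)\le as+\log\sum_{m\in\mathbb Z}\mathrm e^{-am^2}.
$$
*In particular, $H(Z)\le\frac12\log(1+s)+1.76$.*

*Proof.* (a) For $|\theta|\le\pi$ we have $|\mathbb E\,\mathrm e^{\mathrm i\theta Z}|\le\mathrm e^{-s(1-\cos\theta)}\le\mathrm e^{-2s\theta^2/\pi^2}$. Fourier inversion gives
$$
\mathbb P(Z=m)\le\int_0^1\mathrm e^{-2su^2}\,du\le\int_0^1(1+su^2)^{-3/2}\,du=(1+s)^{-1/2}.
$$

(b) The first bound says that the relative entropy of the law of $Z$, with respect to the law proportional to $\mathrm e^{-a(m-\mathbb EZ)^2}$, is non-negative. For the second, take $a=1/(2(1+s))$, and use $\sum_m\mathrm e^{-am^2}\le1+\sqrt{\pi/a}$ together with $\frac12+\log(1+\sqrt{2\pi})<1.76$. ∎
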